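\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathrm{Tr}\,}
\def\cL{\mathcal L}
\def\cE{\mathcal E}

\title{A Single D5-brane from the Myers Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the lowest energy of $N$ non-abelian D1-branes with $k$ units of electric flux in $AdS_5\times S^5$, in the supergravity limit. The minimization is over all static, radially uniform, almost commuting configurations of the five scalars on $S^5$ with bounded Yang-Mills energy. The fuzzy four-sphere is not the polarized minimum: its binding energy tends to zero. We construct explicit matrices that describe one spherical D5-brane. We then prove that the D5-brane charge of every configuration in the class is quantized, and derive a lower bound on the energy which the new matrices saturate. As an application we recover the angle and tension of the abelian D5-brane on $AdS_2\times S^4$, for all $k$ below the number of D3-branes and with all numerical coefficients. The same results hold in flat space with a constant five-form flux.
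\end{abstract}

\section{Introduction}

A D-brane can often be assembled from many branes of lower dimension, whose positions are then non-commuting matrices. In a Ramond-Ramond background this happens dynamically, through the dielectric couplings of Myers \cite{myers}. For two-spheres the two descriptions match very well. An irreducible representation of $su(2)$ describes one spherical brane, and at large $N$ it has the energy and couplings of that brane.

Four-spheres are less well understood. The matrices of Castelino, Lee and Taylor \cite{clt} have size $N=(n+1)(n+2)(n+3)/6$ and describe $n$ coincident branes, so the number of branes diverges in the classical limit. Those authors pointed out that their construction gives no evident way to separate the branes or to choose $N$ freely (see also \cite{nastase}). Other matrix four-spheres have been built from $S^2\times S^2$ and from $CP^3$ \cite{ns,abe}, and fuzzy $CP^2$ has been used for the D5-brane that wraps a whole $S^5$ \cite{jlr}. To our knowledge, no large $N$ four-sphere has been shown to have the tension of one brane.

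This matters for strings in the near horizon geometry of $M$ D3-branes. There, $k$ radial fundamental strings bind into \emph{one} D5-brane, which wraps an $S^4$ at polar angle $\theta$ in $S^5$ \cite{pr,cpr}. Its angle and energy per unit length are
\be
\theta-\sin\theta\cos\theta=\frac{\pi k}{M},\qquad H=\frac{2M}{3\pi}\,T_F\sin^3\theta ,
\label{cpr}
\ee
where $T_F$ is the string tension. This brane is dual to the antisymmetric Wilson line \cite{yam,gp}.

Silva \cite{silva} showed that an electric field lets D1-branes polarize into a fuzzy four-sphere in a five-form flux. He compared the result with (\ref{cpr}) at small angles, up to numerical factors, after assuming that the number of strings is $n^2$. Rodr\'{\i}guez-G\'omez \cite{rg} went further and matched the full square root action at every angle. What he obtains, however, is the action of $n\to\infty$ D5-branes, together with a D1-brane term that has to be removed by hand. Both works use the ansatz of \cite{clt}, so neither produces the single brane or determines whether other matrices have lower energy.

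We address both points. In section 2 we write the energy, define the limit and the class of configurations, and show that the fuzzy four-sphere does not bind in this limit. In section 3 we construct matrices for one spherical D5-brane. In section 4 we prove that the D5-brane current of any configuration in the class becomes the boundary of an integer valued function. In section 5 we combine this with the isoperimetric inequality to find the minimum energy, and obtain (\ref{cpr}) together with its extension to non-zero D1-brane charge. The last section discusses the scope of the results.

\section{D1-branes with electric flux and the fuzzy four-sphere}

We consider $N$ D1-branes along $(t,r)$ in two backgrounds at once: $AdS_5\times S^5$, with $r$ the radial coordinate of $AdS_5$, and flat space with a constant five-form flux. In both, $g_{tt}g_{rr}=-1$, and the five transverse directions that we excite have metric $R^2\Omega^2dx^2$ and flux $4R^4\Omega^5d^5x$. Here
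\be
\Omega=\frac{2}{1+x^2}\quad\hbox{on }S^5,\qquad \Omega=1\quad\hbox{in flat space}.
\ee
We take the potential $C_{jklm}=R^4\epsilon_{ijklm}v_i$, with
\be
v_i=x_i\,g(x^2),\qquad \rho^5g(\rho^2)=4\int_0^\rho s^4\,\Omega^5\big|_{|x|=s}\,ds,\qquad \partial_iv_i=4\Omega^5 .
\ee
Our conventions are the following.
\begin{itemize}
\item $\lambda=2\pi\alpha'=1/T_F$, $T_1=T_F/g_s$, and $\hbar=\lambda/R^2$. In $AdS_5\times S^5$ one has $\hbar^2=\pi/(g_sM)$.
\item The five scalars $X_i=\lambda\Phi_i/R$ are hermitian $N\times N$ matrices, independent of $t$ and $r$. The remaining scalars are constant multiples of the identity.
\item The electric field $E=\lambda F_{tr}$ is proportional to the identity.\footnote{For block diagonal $X_i$ one could allow a different field in each block. At fixed total flux this cannot lower the energy, by the triangle inequality applied to (\ref{energy}).}
\item $\|\cdot\|$ is the operator norm, and $\Tr 1=N$.
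\end{itemize}

Define the hermitian matrices
\be
F_{ij}=i[X_i,X_j],\qquad B=\tfrac14F_{ij}F_{ij},\qquad P_i=\tfrac18\epsilon_{ijklm}F_{jk}F_{lm}.
\ee
The matrix $B$ is the Yang-Mills potential and $P_i$ is the five-brane charge density \cite{grt,bss}. The identity
\be
2(B-P_5)=(F_{12}-F_{34})^2+(F_{13}+F_{24})^2+(F_{14}-F_{23})^2+\sum_{a=1}^4F_{a5}^2
\ee
and rotational covariance give the familiar BPS inequality, in the operator form
\be
\xi_iP_i\le B\qquad\hbox{for every real vector with }|\xi|\le1 .
\label{bps}
\ee

For commuting $F_{ij}$, the determinant in the action of \cite{myers} is $\det Q=1+2\Omega^4B/\hbar^2+\Omega^8P_iP_i/\hbar^4$. The Chern-Simons term $\frac12(i\lambda\, i_\Phi i_\Phi)^2C_{(4)}\,E$ equals $\hbar^{-2}v_iP_iE$. The Lagrangian per unit length is therefore
\be
L=-\frac{T_1}{\hbar^2}\Big[\sqrt{1-E^2}\;V-E\,W\Big],\qquad V=\Tr\cL,\qquad W=\Tr v_i(X)P_i ,
\ee
where we order the square root as
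\be
\cL=\big(\hbar^4+2\hbar^2\tilde B+\tilde P_i\tilde P_i\big)^{1/2},\qquad \tilde B=\Omega^2B\,\Omega^2,\qquad \tilde P_i=\Omega^2P_i\,\Omega^2 ,
\label{order}
\ee
with $\Omega$ evaluated on the matrix $X_jX_j$. We return to this choice below. The number $k$ of fundamental strings is fixed by $\partial L/\partial E=kT_F$ \cite{cpr}, and the Legendre transform gives
\be
H=\frac{T_1}{\hbar^2}\,\cE,\qquad \cE=\sqrt{V^2+(\hbar^2g_sk-W)^2}.
\label{energy}
\ee

The supergravity limit that we study is
\be
N\to\infty,\qquad \hbar^2N\to\eta\in[0,\infty),\qquad \hbar^2g_sk\to\kappa\ge0 .
\label{limit}
\ee
In $AdS_5\times S^5$ this means $\pi N/(g_sM)\to\eta$ and $\pi k/M\to\kappa$, and the unit of energy is $T_1/\hbar^2=MT_F/\pi$. We call a sequence of configurations \emph{regular} if
\be
\|X_i\|\ \hbox{is bounded},\qquad \|F_{ij}\|\to0,\qquad \Tr B\ \hbox{is bounded}.
\label{reg}
\ee
No symmetry or smoothness is assumed. The last two conditions are automatic when the field strengths are bounded in string units, $\|F_{ij}\|=O(\hbar)$.

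Regular sequences have a simple functional calculus. In the $C^*$-algebra of bounded sequences modulo sequences that vanish in norm, the $X_i$ commute. Their joint spectrum lies in a fixed cube $\mathcal C$. So $f(X)$ is defined for every continuous $f$, up to a matrix that vanishes in norm. The map $f\mapsto f(X)$ respects products and positivity in the limit, and $\limsup\|f(X)\|\le\sup_{\mathcal C}|f|$. The ambiguity drops out of any trace containing two factors of $F$, because $\Tr B$ is bounded. In particular the ordering inside $v_i(X)$ is irrelevant.

The ordering (\ref{order}) is not the symmetrized trace. That prescription is itself known to need corrections when field strengths do not commute \cite{ht,bain}. The Born-Infeld approximation applies when the $F_{ij}/\hbar$ are bounded and commute in the limit with each other and with the $X_i$. In that case the two prescriptions agree term by term in the $\alpha'$ expansion. Indeed, reordering a monomial changes it by a matrix that vanishes in norm, and $\hbar^2$ times its trace then tends to zero. Outside the radius of convergence of the expansion we use the square root, as is done in \cite{cmt,rg}.

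Our benchmark is one abelian D5-brane on the sphere $|x|=\rho$, with $T_5=T_1/(2\pi\lambda)^2$. In the units of (\ref{energy}) its tension and Chern-Simons coupling are
\be
A(\rho)=\tfrac23(\rho\,\Omega)^4,\qquad w(\rho)=\tfrac23\rho^5g(\rho^2).
\ee
The energy of its bound state with the D1-branes and the strings is
\be
e(\rho)=\sqrt{\big(\eta+A(\rho)\big)^2+\big(\kappa-w(\rho)\big)^2}.
\label{e}
\ee
The value $e(0)=\sqrt{\eta^2+\kappa^2}$ is that of the unpolarized string.

Let us now test the ansatz of \cite{silva,rg}. The matrices $\Gamma_i$ of \cite{clt} obey $\Gamma_i\Gamma_i=c=n(n+4)$ and $\epsilon_{ijklm}\Gamma_j\Gamma_k\Gamma_l\Gamma_m=8(n+2)\Gamma_i$. For $X_i=\pm\rho\,\Gamma_i/\sqrt c$ the matrix $P_i$ is proportional to $X_i$, and one finds
\be
V\ge n_5A(\rho),\qquad |W|=n_5\,w(\rho),\qquad n_5=\frac{6(n+2)N}{c^{3/2}}\simeq n .
\ee
Suppose that $\cE$ stays bounded in the limit (\ref{limit}). Then $n_5w(\rho)$ is bounded, so $\rho\to0$. It follows that $|W|\le Vw(\rho)/A(\rho)=O(\rho)\to0$. Since $V\ge\hbar^2N$,
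\be
\liminf\cE\ge e(0).
\ee
Thus the fuzzy four-sphere has no binding energy in this limit. The strings have to be shared among $n$ branes, and each brane shrinks to a point.

\section{A D1-brane configuration with one D5-brane}

The four-sphere has no symplectic form, but $CP^2$ maps onto it with degree one by collapsing a line. The inequality (\ref{bps}) is saturated when $F$ is self-dual along the brane, a condition well known in matrix models \cite{stein}. Self-duality is conformally invariant in four dimensions. We therefore magnify a small, nearly flat region of $CP^2$ and wrap it on the sphere by inverse stereographic projection.

Take three oscillators $a_0,a_1,a_2$ with total occupation number $\ell$, as for fuzzy $CP^2$ \cite{cp2}. This space has dimension $N_\ell=(\ell+1)(\ell+2)/2$, and we choose the largest $\ell$ with $N_\ell\le N$. Let $q=a_1^\dagger a_1+a_2^\dagger a_2$ be the level, of degeneracy $q+1$, and let $\tau=q/\ell$. For a radius $\rho>0$ and a magnification $b>1$, put
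\be
d(\tau)=1+(b-1)\tau,\qquad u(\tau)=\frac{4\rho^2b(1-\tau)}{d^2},\qquad h(\tau)=\rho\Big(1-\frac{2b\tau}{d}\Big).
\ee
These functions satisfy
\be
\tau u+h^2=\rho^2,\qquad h'=-2\rho b/d^2 .
\label{onsphere}
\ee
Our configuration is
\be
Z_\alpha\equiv X_{2\alpha-1}+iX_{2\alpha}=\frac{2\rho\sqrt b}{\ell\,d(\tau)}\;a_0^\dagger a_\alpha\quad(\alpha=1,2),\qquad X_5=h(\tau).
\label{config}
\ee
The other $N-N_\ell$ D1-branes sit at the point $(0,0,0,0,-\rho)$, where they contribute only $\hbar^2$ each to $V$. We first take $\ell\to\infty$ at fixed $b$.

Write $u_q=u(q/\ell)/\ell$, $\Delta_q=u_q-u_{q-1}$ and $\delta_q=h((q+1)/\ell)-h(q/\ell)$. On the states of $a_1,a_2$, the matrix $Z_\alpha$ acts from level $q+1$ to level $q$ as $\sqrt{u_q}\,a_\alpha$, and $u_\ell=0$. Hence, with $q$ the level of the final state,
\be
[Z_1,Z_2]=0,\qquad [Z_\alpha,Z_\beta^\dagger]=u_q\delta_{\alpha\beta}+\Delta_q\,a_\beta^\dagger a_\alpha,\qquad [Z_\alpha,X_5]=\delta_qZ_\alpha .
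\label{comm}
\ee
Let $J$ be the spin $q/2$ generators built from $a_1,a_2$, and let $m_q=u_q+q\Delta_q/2$. Then (\ref{comm}) says that
\[
F_{12}=-\tfrac12(m_q+\Delta_qJ_3),\quad F_{34}=-\tfrac12(m_q-\Delta_qJ_3),\quad F_{13}=F_{24},\quad F_{14}=-F_{23},
\]
and $F_{13}^2+F_{14}^2=\frac14\Delta_q^2(J_1^2+J_2^2)$. On level $q$ we obtain the exact expressions
\begin{align}
X_iX_i&=\tfrac12\big[(q+2)u_q+q\,u_{q-1}\big]+h^2,\\
P_5&=\tfrac14\big[m_q^2-\tfrac14q(q+2)\Delta_q^2\big],\\
B&=\tfrac14\big[m_q^2+\tfrac14q(q+2)\Delta_q^2\big]+\tfrac14\big[(q+2)u_q\delta_q^2+q\,u_{q-1}\delta_{q-1}^2\big].
\end{align}
Using (\ref{onsphere}), these become, up to $O(1/\ell)$ uniformly in $\tau$,
\be
X_iX_i=\rho^2,\qquad \ell^2P_5=\vartheta_1\vartheta_2\,\frac h\rho,\qquad \ell^2B=\tfrac12(\vartheta_1^2+\vartheta_2^2),
\ee
where
\be
\vartheta_1=\frac u2=\frac{2\rho^2b(1-\tau)}{d^2},\qquad \vartheta_2=-\rho h'=\frac{2\rho^2b}{d^2}.
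\ee

The trace becomes $\ell^2\int_0^1\tau\,d\tau$. In the variable $y=b\tau/d\in[0,1]$ we have $h=\rho(1-2y)$ and $\tau\vartheta_1\vartheta_2\,d\tau=4\rho^4y(1-y)\,dy$. Cyclicity gives $\Tr X_iP_i=5\,\Tr X_5P_5$, so
\be
\Tr X_iP_i\to20\rho^5\int_0^1y(1-y)(1-2y)^2dy=\tfrac23\rho^5 .
\label{dipole}
\ee
Since $X_iX_i\to\rho^2$ in norm, $W\to\frac23\rho^5g(\rho^2)=w(\rho)$. This is the coupling of exactly one D5-brane, for every $b$. For the Yang-Mills term we write $\frac12(\vartheta_1^2+\vartheta_2^2)=\vartheta_1\vartheta_2+\frac12(\vartheta_2-\vartheta_1)^2$ and find
\be
\Tr B\to\tfrac23\rho^4(1+\varepsilon_b),\qquad \varepsilon_b=\frac3b\int_0^1\frac{y^3}{d}\,d\tau\le\frac{3\log b}{b(b-1)} .
\label{ym}
\ee

It remains to bound the full square root. By (\ref{config}) and (\ref{comm}), each $X_i$ and each $\ell F_{ij}$ is, up to $O(1/\ell)$, a sum of smooth functions of $\tau$, possibly multiplied by one of the bounded matrices $a_A^\dagger a_{A'}/\ell$, $A,A'=0,1,2$. All such matrices commute up to $O(1/\ell)$. So $\|F_{ij}\|=O(1/\ell)$, the sequence is regular, and for $\eta>0$ it is of the type on which all orderings agree.

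For commuting quantities, (\ref{bps}) implies $P_iP_i\le B^2$. Hence $\tilde P_i\tilde P_i\le\tilde B^2+\epsilon^2$ for some number $\epsilon=o(\ell^{-2})$, independent of $\hbar$. This gives $\cL^2\le(\hbar^2+\tilde B+\epsilon)^2$, and the square root is operator monotone, so $\cL\le\hbar^2+\tilde B+\epsilon$. The last term has trace $N_\ell\,\epsilon\to0$. Therefore
\be
\limsup V\le\eta+A(\rho)(1+\varepsilon_b).
\ee
Finally, let $b\to\infty$ with $N$, slowly enough that all the error terms above still tend to zero. We have shown:

\medskip
{\it For every $\rho>0$ the matrices (\ref{config}) give a regular sequence with $X_iX_i\to\rho^2$, $\Tr B\to\frac23\rho^4$, $W\to w(\rho)$ and $\limsup\cE\le e(\rho)$.}
\medskip

As $b$ grows, $y\to1$ for each $\tau>0$. Most of the D1-branes then gather at one pole, and the rest of the sphere is a D5-brane with vanishing magnetic flux.

\section{Quantization of the D5-brane charge}

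To know whether this energy can be lowered, we must exclude configurations that behave like a fraction of a D5-brane. Such a configuration would do better: by spreading over a larger sphere it could enclose the same flux with less tension.

The tool is the matrix Dirac operator
\be
D(x)=\gamma_i\otimes(X_i-x_i),\qquad \gamma_1\gamma_2\gamma_3\gamma_4\gamma_5=-1,\qquad \mathrm{ind}(x)=\tfrac12\Tr\mathrm{sgn}\,D(x).
\ee
Its size $4N$ is even, so $\mathrm{ind}(x)$ is an integer wherever $D(x)$ is invertible. This index was used for almost commuting matrices by Hastings and Loring \cite{hl,loring}, and to define brane surfaces by Berenstein and Dzienkowski \cite{bd}. We need to relate it to the Chern-Simons coupling without assuming a spectral gap. The statement is:

\medskip
{\it Every regular sequence has a subsequence and an integer valued, compactly supported function $\nu$ of bounded variation on $\mathbb R^5$ such that, for every continuous $f$,
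\be
\Tr f(X)P_i\to\int f\,dT_i,\qquad T_i=-\frac1{4\pi^2}\,\partial_i\nu .
\label{quant}
\ee
Moreover, $\mathrm{ind}(x)\to\nu(x)$ locally in measure.}
\medskip

The jumps of $\nu$ are the D5-branes. For the matrices of section 3, $T$ is supported on $|x|=\rho$, so $\nu$ is constant inside this sphere. Then $\int x_i\,dT_i=\frac23\nu\rho^5$, and (\ref{dipole}) gives $\nu=1$.

\paragraph{The current is local.}
Let $X_i^L$ and $X_i^R$ be left and right multiplication on the Hilbert-Schmidt space of matrices. These ten bounded self-adjoint operators commute in the limit, so the calculus of section 2 applies to them. By a diagonal argument on polynomials, there is a subsequence on which the limits
\be
\mu_{jk,lm}(\varphi)=\lim\Tr\big[F_{lm}\,\varphi(X^L,X^R)F_{jk}\big]
\ee
exist for all continuous $\varphi(x,y)$. They are bounded by a constant times $\sup|\varphi|$, so they are complex measures on $\mathcal C\times\mathcal C$. For $\varphi=f_1(x)f_2(y)$ the trace is $\Tr f_1(X)F_{jk}f_2(X)F_{lm}$. Taking $f_2=1$ defines the real measures $T_i$ in (\ref{quant}).

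With $z=x-y$, the Jacobi identity gives
\[
z_p\,\mu_{jk,lm}+z_j\,\mu_{kp,lm}+z_k\,\mu_{pj,lm}=0,
\]
and likewise for the second pair of indices. Consider the densities of the $\mu_{jk,lm}$ with respect to a common positive measure. At a point with $z\ne0$, choose the fifth axis along $z$. The density then vanishes unless both pairs contain the index 5, and so its contraction with $\epsilon_{ijklm}$ is zero. That contraction is therefore supported on the diagonal:
\be
\tfrac18\epsilon_{ijklm}\,\mu_{jk,lm}(\varphi)=\int\varphi(x,x)\,dT_i(x).
\label{local}
\ee
This also shows that the symmetrized trace form of $W$ has the same limit as ours.

\paragraph{The current is a gradient.}
This is the limiting form of five-brane current conservation \cite{vr}. Take $f=(\xi\cdot x)^n$. Then
\[
i[f(X),X_a]=\varphi(X^L,X^R)\,\xi_pF_{pa},\qquad \varphi=\sum_{r=0}^{n-1}(\xi\cdot x)^r(\xi\cdot y)^{n-1-r}.
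\]
Cyclicity and the Jacobi identity give $\epsilon_{ijabc}\Tr[f(X),X_a]F_{bc}=0$, that is, $\epsilon_{ijabc}\,\xi_p\,\mu_{pa,bc}(\varphi)=0$.

Since $\varphi$ is symmetric, $\mu_{pa,bc}(\varphi)=\mu_{bc,pa}(\varphi)$. Antisymmetrizing this tensor in $abc$ therefore makes it antisymmetric in all four indices. By (\ref{local}) the result is $\frac13\epsilon_{qpabc}\int\varphi(x,x)\,dT_q$. Contracting the two epsilon tensors and using $\xi_i\varphi(x,x)=\partial_if$, we get
\be
\int\partial_jf\,dT_i=\int\partial_if\,dT_j .
\ee
These $f$ span the polynomials, which are dense in $C^1(\mathcal C)$. So $T$ has no curl, and $T_i=-\partial_i\nu/4\pi^2$ for a function $\nu$ of bounded variation, which we take to vanish outside $\mathcal C$. The unit four-sphere has area $8\pi^2/3$, so the Green function of the Laplacian gives, for almost every $x$,
\be
\nu(x)=\frac32\int\frac{(y-x)_i}{|y-x|^5}\,dT_i(y).
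\label{newton}
\ee

\paragraph{An averaging inequality.}
We cannot control $D(x)$ at every point, so we average over $x$, as in the deformation theorem of Federer and Fleming \cite{ff}. Put $Y_i=X_i-x_i$, $Y^2=Y_iY_i$ and $G_s=(Y^2+s^2)^{-1}$. The matrix $G_0$ exists except at finitely many $x$, the joint eigenvalues of the $X_i$. With $d\omega=e^{-x^2}d^5x$, we claim that for $p>0$ and $s\ge0$
\be
\int G_s^p\,d\omega\le\beta_p(s)\equiv\int\frac{d\omega}{(x^2+s^2)^p}
\label{dia}
\ee
as an operator inequality. It is a version of the diamagnetic inequality \cite{simon}.

To prove it, write $e^{-tY^2}=\lim_{n\to\infty}(\prod_ie^{-tY_i^2/n})^n$. Each factor is a Gaussian average of $e^{i\zeta X_i}e^{-i\zeta x_i}$ over $\zeta$. The product is thus an average of $x$-independent unitary matrices multiplied by plane waves in $x$. Every plane wave has a positive integral against $d\omega$. So the norm of the integrated product is at most its value for $X=0$. The products are contractions, and dominated convergence gives
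\[
\int e^{-tY^2}d\omega\le\int e^{-tx^2}d\omega .
\]
Integrating against $t^{p-1}e^{-ts^2}dt/\Gamma(p)$ proves (\ref{dia}). We will use that $\beta_{9/4}(0)$ is finite, and that $\beta_{5/2}(s)$ is integrable on $(0,\infty)$, being $O(\log(1/s))$ at small $s$ and $O(s^{-5})$ at large $s$.

\paragraph{The function $\nu$ takes integer values.}
In this step traces include the spinor index when gamma matrices are present. We have
\be
D^2=Y^2+\Sigma,\qquad \Sigma=-\tfrac i2\gamma_j\gamma_kF_{jk},\qquad \Tr\Sigma^2=8\,\Tr B,\qquad\|\Sigma\|\to0 .
\ee
Introduce the Birman-Schwinger operator $K_s=G_s^{1/2}\Sigma G_s^{1/2}$, and $S_s=G_s^{1/2}DG_s^{1/2}$.

First we show that $K_0$ is small at most points. The Araki-Lieb-Thirring inequality \cite{araki} states that $\Tr(G^{1/2}CG^{1/2})^p\le\Tr C^pG^p$ for positive $C,G$ and $p\ge1$. Since $\pm K_0\le G_0^{1/2}|\Sigma|G_0^{1/2}$, it gives $\|K_0\|^{9/4}\le\Tr|\Sigma|^{9/4}G_0^{9/4}$. By (\ref{dia}),
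\be
\int\|K_0\|^{9/4}d\omega\le\beta_{9/4}(0)\,\|\Sigma\|^{1/4}\,\Tr\Sigma^2\to0 .
\label{small}
\ee
Also $\|K_s\|\le\|K_0\|$, because $K_s$ is obtained by multiplying $K_0$ on both sides by the contraction $G_s^{1/2}G_0^{-1/2}$.

Next, $D^2\le5Y^2$ implies $|D|\le\sqrt5\,G_s^{-1/2}$, so $\pm S_s\le\sqrt5\,G_s^{1/2}$. For any hermitian $C$ with $|C|\le K_s^2$ it follows that
\be
|\Tr S_sC|\le\sqrt5\,\Tr G_s^{3/2}\Sigma G_s\Sigma\le\sqrt5\,\Tr\Sigma^2G_s^{5/2}.
\label{tracebound}
\ee
The last step is Young's inequality in an eigenbasis of $G_s$. Define
\be
\nu_N(x)=\frac1\pi\int_0^\infty\Tr S_sK_s^2\,ds,\qquad U(x)=\frac{\sqrt5}\pi\int_0^\infty\Tr\Sigma^2G_s^{5/2}\,ds .
\ee
By (\ref{dia}), $\int U\,d\omega$ is bounded along the sequence.

Wherever $\|K_0\|\le\frac12$, the matrix $D^2=G_0^{-1/2}(1+K_0)G_0^{-1/2}$ is invertible, and
\be
\mathrm{ind}(x)=\frac1\pi\int_0^\infty\Tr\frac{D}{D^2+s^2}\,ds=\frac1\pi\int_0^\infty\Tr S_s(1+K_s)^{-1}ds .
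\ee
Insert $(1+K)^{-1}=1-K+K^2-K^3(1+K)^{-1}$. The first two terms drop out, since traces of one or three gamma matrices vanish. The third gives $\nu_N$. For the fourth, $|K_s^3(1+K_s)^{-1}|\le2\|K_0\|K_s^2$, and (\ref{tracebound}) yields
\be
|\mathrm{ind}(x)-\nu_N(x)|\le2\|K_0(x)\|\,U(x).
\ee
By (\ref{small}) and the bound on $\int U\,d\omega$, the difference $\mathrm{ind}-\nu_N$ tends to zero in $\omega$-measure.

It remains to find the limit of $\nu_N$. Taking the spinor trace and using (\ref{local}), we get for each $x$ and each $s>0$
\be
\Tr S_sK_s^2=\epsilon_{ijklm}\Tr G_sY_iG_s\,F_{jk}\,G_s\,F_{lm}\;\to\;8\int\frac{(y-x)_i\,dT_i(y)}{(|y-x|^2+s^2)^3}.
\ee
By (\ref{tracebound}) the left side is bounded by a constant times $s^{-5}$, so the convergence also holds in $L^1(d\omega)$. By (\ref{dia}) its $L^1(d\omega)$ norm is at most a constant times $\beta_{5/2}(s)$. We may therefore integrate the limit over $s$. Since
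\[
\frac8\pi\int_0^\infty\frac{ds}{(r^2+s^2)^3}=\frac{3}{2r^5},
\]
the result is exactly (\ref{newton}). Thus $\nu_N\to\nu$ in $L^1(d\omega)$, and $\mathrm{ind}\to\nu$ in measure. A limit in measure of integers is an integer almost everywhere, which completes the proof.

\section{The minimum energy and the abelian D5-brane}

We can now compare the two descriptions. In $AdS_5\times S^5$ we take $\kappa<\pi$ and include $\rho=\infty$, the opposite pole, in the range of (\ref{e}).

\medskip
{\it In the limit (\ref{limit}), the infimum of $\liminf\cE$ over all regular sequences is
\be
e_*=\min_\rho\sqrt{\big(\eta+A(\rho)\big)^2+\big(\kappa-w(\rho)\big)^2}.
\label{main}
\ee
Suppose the minimum occurs only at $0<\rho<\infty$. Then it is reached by the matrices (\ref{config}), and for every regular sequence that reaches it, each limiting function $\nu$ is the characteristic function of one geodesic ball.}
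\medskip

Section 3 gives the upper bound, together with $X=0$ for $\rho=0$ and continuity for $\rho=\infty$. For the lower bound, pass to a subsequence on which $\cE$ tends to a finite lower limit and (\ref{quant}) holds.

For a unit vector $\xi$ we have $\tilde P_i\tilde P_i\ge(\xi\cdot\tilde P)^2$, and $\tilde B\ge\xi\cdot\tilde P$ by (\ref{bps}). So $\cL^2\ge(\hbar^2+\xi\cdot\tilde P)^2$, and operator monotonicity gives
\be
\cL-\hbar^2\ge\xi\cdot\tilde P .
\ee
The matrix $\cL-\hbar^2$ is positive and has bounded trace. On a further subsequence, $\Tr f(X)(\cL-\hbar^2)\to\int f\,d\sigma$ for a positive measure $\sigma$. The inequality says that $\sigma\ge\Omega^4\,\xi\cdot T$ for every $\xi$, and hence $\sigma\ge\Omega^4|T|$. With (\ref{quant}) we obtain
\be
\lim V\ge\eta+\mathsf A,\qquad \mathsf A=\frac1{4\pi^2}\int\Omega^4|\nabla\nu|,\qquad \lim W=\mathsf w=\frac1{\pi^2}\int\Omega^5\nu\,d^5x .
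\label{geom}
\ee
These are the tension and the coupling of abelian D5-branes placed on the jumps of $\nu$.

Because $\nu$ takes integer values, it decomposes into the bounded sets $\{\nu\ge j\}$ and $\{\nu\le-j\}$, $j\ge1$. By the coarea formula \cite{afp}, $\mathsf A$ is the sum of their perimeters, while $\mathsf w$ is the signed sum of their volumes, in the normalization of (\ref{geom}). The isoperimetric theorem in $\mathbb R^5$ and $S^5$ states that geodesic balls, and no other sets, minimize perimeter at fixed volume \cite{maggi,bdf}. A set of volume $w$ therefore has perimeter at least $I(w)$, where $I(w(\rho))=A(\rho)$.

In flat space, $I(w)=\frac23(15|w|/8)^{4/5}$. On $S^5$, with $\rho=\tan(\theta/2)$,
\be
A=\tfrac23\sin^4\theta,\qquad w=\theta-\sin\theta\cos\theta-\tfrac23\sin^3\theta\cos\theta,\qquad \frac{dI}{dw}=\cot\theta .
\ee
Here $I$ is strictly concave on $[0,\pi]$, symmetric about $\pi/2$, and zero at the ends. We extend it with period $\pi$. It is then an increasing, strictly concave function of the distance from $w$ to $\pi\mathbb Z$. In both backgrounds it follows that
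\[
I(w+w')\le I(w)+I(w'),
\]
with strict inequality unless one of the terms on the right vanishes. Summing over the level sets gives $\mathsf A\ge I(\mathsf w)$, so
\be
\lim\cE\ge\sqrt{\big(\eta+I(\mathsf w)\big)^2+(\kappa-\mathsf w)^2}.
\ee
If $\mathsf w<0$, the right side is lowered by moving $\mathsf w$ to $0$. On $S^5$, if $\mathsf w>\pi$, it is lowered by moving $\mathsf w$ to $\pi$. Every other $\mathsf w$ equals $w(\rho)$ for some $\rho$, and (\ref{main}) follows.

For equality we need $\mathsf A=I(\mathsf w)$, with $\mathsf w=w(\rho)$ at a minimizing $\rho$. A bounded set of positive volume has $I>0$, so strict subadditivity allows only one level set of positive volume. It is $\{\nu\ge1\}$, because $\mathsf w>0$, and it must be a ball. This completes the proof.

Let us evaluate the result in $AdS_5\times S^5$. Differentiation gives
\be
\frac{d(e^2)}{d\theta}=\frac{16}3\sin^4\theta\,\big(\theta-\sin\theta\cos\theta+\eta\cot\theta-\kappa\big).
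\ee
A polarized minimum therefore satisfies
\be
\frac{\pi k}M=\theta-\sin\theta\cos\theta+\eta\cot\theta,\qquad H=\frac{MT_F}\pi\Big(\frac23\sin^3\theta+\frac\eta{\sin\theta}\Big),
\label{dyon}
\ee
as equalities in the limit.

When $1\ll N\ll g_sM$ we have $\eta=0$. The bracket in the derivative is then increasing, so there is exactly one minimum for each $0<\kappa<\pi$. Equation (\ref{dyon}) becomes (\ref{cpr}), at all angles and with the correct coefficients. The number of strings is the quantized flux $k$, no relation between $k$ and $N$ is needed, and the D1-brane term disappears as a result of the limit.

For $\eta>0$ the D1-branes oppose the polarization. Take $\kappa\le\pi/2$, so that the opposite pole is never preferred to $\theta=0$. From $e^2-e(0)^2=2\eta A+A^2+w^2-2\kappa w$, polarization lowers the energy precisely when
\be
\eta<\eta_c(\kappa)=\sup_{0<\theta<\pi}\frac{2\kappa w-w^2-A^2}{2A}.
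\ee
At small $\kappa$ we may use $A\simeq\frac23\theta^4$ and $w\simeq\frac8{15}\theta^5$, which gives $\eta_c\simeq(3\kappa/5)^{4/3}$. The transition is of first order, since $\theta=0$ is a local minimum of $e$ for every $\eta>0$.

Finally, the same argument applies with $B$ in place of $\cL-\hbar^2$ and with $\Omega=1$. For every regular sequence on which the limits exist, it gives
\be
\big(\lim\Tr X_iP_i\big)^4\le\tfrac32\,\big(\lim\Tr B\big)^5 ,
\ee
with equality for the matrices of section 3. This statement involves only the Yang-Mills and quintic Myers terms, so it is free of any ordering choice. For D0-branes, the same matrices describe one spherical longitudinal five-brane of Matrix theory.

\section{Discussion}

We have shown that the electric Myers effect of \cite{silva} produces a single D5-brane once the matrices are not restricted to the fuzzy four-sphere. Three facts lead to this. Matrices with the charge and tension of one brane exist at large $N$. Fractional branes do not occur, because the Chern-Simons coupling converges to an index. Several branes cost more than one, by the isoperimetric inequality. The non-abelian energy then has the same minimum as the abelian theory of \cite{cpr}.

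The fundamental strings enter here as electric flux on the D1-branes. Under S-duality, which underlies the dielectric string actions of \cite{silva,bjl}, the same calculation describes $N$ fundamental strings with $k$ units of D1-brane charge growing into one NS5-brane.

The results are classical and asymptotic. They cover static configurations that are independent of $r$ and satisfy (\ref{reg}). We have not found exact minimizers at finite $N$. The quantization of the charge and the construction of section 3 at Yang-Mills order do not depend on how the Born-Infeld term is ordered. The lower bound on the full energy uses (\ref{order}), and it carries over to the symmetrized trace only in the sense explained in section 2.

It is natural to ask whether the bound (\ref{geom}) can be saturated for a hypersurface of any shape. Our construction relies on the conformal flatness of the round sphere. In general one would have to quantize a closed self-dual two-form that may have zeros. A positive answer would give the matrix description of arbitrary static five-brane geometries asked for in \cite{clt}.

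\end{document}
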